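\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\M{{\cal M}}
\def\N{{\cal N}}
\def\P{{\cal P}}
\def\Q{{\cal Q}}
\def\LL{\mathfrak L}
\def\II{\mathfrak I}
\def\DD{\mathbb D}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\de{\delta}
\def\e{\varepsilon}
\def\s{\sigma}
\def\Tr{{\rm Tr}}
\def\cl{{\rm cl}}
\def\setminus{\smallsetminus}
\def\emptyset{\varnothing}

\title{{\bf Finite Lattices \\ and Intermediate Subfactors}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every finite lattice is the lattice of intermediate
subfactors of an irreducible inclusion of $II_1$ factors
$\N\subset\M$ whose higher relative commutants are all
finite-dimensional. The lattices of such inclusions are then exactly
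the finite ones. Our examples have infinite index, and Watatani's
realization problem for finite index remains open. They come from a
second result: every finite lattice is the lattice of invariant
equivalence relations of a transitive permutation group with finitely
many orbits on $k$-tuples for all $k$. This answers a question of
Braunfeld on $\omega$-categorical structures, and contrasts with the
recent negative solution of the same problem for finite groups. The
proof is an amalgamation of Hrushovski type in arbitrary dimension,
with a weighted Euler characteristic as predimension.
\end{abstract}

\section{Introduction}

The intermediate subfactors of an irreducible inclusion $\N\subset\M$
form a lattice $\II(\N,\M)$, which generalizes the lattice of the
subgroups between a group and a given subgroup. If the Jones index is
finite, $\II(\N,\M)$ is finite by a theorem of Watatani \cite{W} and
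Teruya--Watatani \cite{TW}. Longo \cite{L} bounded its size in terms
of the index (see \cite{BDLR} for a better bound) and showed that,
for a finite-index conformal subnet, it is also the lattice of
intermediate nets.

Watatani asked for the converse: which finite lattices occur? The
known answers concern special families. He realized the lattices with
at most six elements with two exceptions, later settled by Aschbacher
\cite{A}. Xu \cite{X} used conformal field theory to obtain the
lattices of height two with an even number of atoms. Further examples
are in \cite{HMS}. A positive solution of the finite lattice
representation problem would have given all finite lattices, by way of
intervals of subgroups in finite groups \cite{PP}. However, the
recent preprint \cite{O} shows that some finite lattice is not such an
interval.

If all finiteness conditions are dropped there is no obstruction,
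since T\r{u}ma \cite{T} represented every algebraic lattice as an
interval of subgroups in an infinite group. His theorem gives no
control of the relative commutants of the resulting subfactor, not
even of the first one, whose dimension is the number of double cosets.

Between these two settings lie the inclusions for which, as in finite
index, all the relative commutants $\N'\cap\M_k$ in the Jones tower are
finite-dimensional. We say that they are of \emph{finite type}. They
carry a planar calculus, and the infinite symmetric group gives an
example of infinite index \cite{P}. Watatani's finiteness theorem
extends to them by a short argument, which we include. Our main
result, Theorem \ref{main}, solves the realization problem in this
class:
\begin{quote}
\emph{Every finite lattice is isomorphic to $\II(\N,\M)$ for an
irreducible inclusion of $II_1$ factors of finite type.}
\end{quote}
This falls short of Watatani's problem as he posed it, because our
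inclusions have infinite index. It does show that finite
dimensionality of the higher relative commutants puts no restriction
on the lattice besides finiteness.

The subfactors are obtained from permutation groups that are
\emph{oligomorphic}, namely have finitely many orbits on $k$-tuples
for each $k$. We prove in Theorem \ref{group} that every finite
lattice is the lattice of invariant equivalence relations of a
transitive oligomorphic group. Equivalently, it is the lattice of
$\emptyset$-definable equivalence relations of an $\omega$-categorical
structure. Braunfeld realized the distributive lattices in this way and
asked which lattices occur \cite[Question 4.6]{B}. We answer the
$\omega$-categorical part of his question.

Let us describe the proof. The points of our permutation group are the
top simplices of a coloured complex, and two simplices may meet only
in the faces prescribed by the lattice. Such complexes are easily
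amalgamated. The difficulty is that two faces may determine a third
one, so that a bounded number of points could generate arbitrarily
large configurations.

The method for preventing this is due to Hrushovski \cite{H}, see
\cite{E}: one introduces a submodular predimension and bounds the size
of a configuration by a function of its predimension. We follow his
scheme, but the usual count of points minus relations is not suited to
simplices that overlap along faces of many dimensions. We use instead
a sum of Euler characteristics of links, with rapidly decreasing
weights. This function is not submodular. The new point is that it
becomes so on convex sets, thanks to the inequality for cones in Lemma
\ref{cone}. The exclusion of short induced cycles, and gluing along
convex sets, are borrowed from the simplicial nonpositive curvature of
Januszkiewicz and \'Swi\k{a}tkowski \cite{JS}.

For background we refer to \cite{Bu,EN,P} on subfactors of infinite
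index and to \cite{Ca} on oligomorphic groups. No model theory is
needed in the proofs.

\section{On subfactors of finite type}

In this section we state the main theorem and reduce it to a statement
on permutation groups.

\subsection{The tower and the lattice}

Let $\N\subset\M$ be an irreducible inclusion of $II_1$ factors. Every
intermediate von Neumann algebra $\P$ is a factor, and we denote by
$e_\P$ the projection of $L^2(\M)$ onto $L^2(\P)$. The Jones tower is
defined by $\M_{-1}=\N$, $\M_0=\M$ and $\M_{k+1}=J_k\M_{k-1}'J_k$, where
$\M_k$ acts standardly with modular conjugation $J_k$. For any value of
the index one has \cite{EN,Bu,P}
\begin{equation}\label{tower}
\N'\cap\M_{2k-1}\simeq
{\rm End}_{\N-\N}\big(L^2(\M)^{\otimes_\N k}\big),\qquad k\geq 1 .
\end{equation}
The inclusion is of finite type if all these algebras are
finite-dimensional. In this case so are all the $\M_i'\cap\M_j$.

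The next proposition is a variation on the perturbation arguments in
\cite{C,W,L}. It is not used in our construction.

\begin{proposition}\label{finite}
If $\N'\cap\M_1$ is finite-dimensional, then $\II(\N,\M)$ is finite.
\end{proposition}

\begin{proof}
The projections $e_\P$ belong to $\N'\cap\M_1$. By compactness and
symmetry it suffices to show that $\|e_\P-e_\Q\|^2<1/2$ implies
$\P\subset\Q$.

Let $\Tr$ be the trace of $\langle\M,e_\Q\rangle$ with $\Tr(e_\Q)=1$.
In the weakly closed convex hull of the $ue_\Q u^*$, with $u$ a unitary
of $\P$, let $a$ be the unique element of minimal $\Tr(a^*a)$. Then
$a\geq 0$, $a\in\P'$ and $\Tr(a)\leq 1$. The vector $a\hat 1$ is
$\N$-central, so $a\hat 1=t\hat 1$ by irreducibility. As
$\|e_\Q u^*\hat 1\|^2\geq 1-\|e_\P-e_\Q\|^2$, we have $t>1/2$. Let $f$
be the projection onto the closed span of $\P\Q\hat 1$. Then $af=tf$,
so $\Tr(f)<2$. Thus $f-e_\Q$ is a projection commuting with $\N$, of
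trace $s<1$.

Suppose $s>0$. The range of $f-e_\Q$ is isomorphic to $pL^2(\Q)$ as a
right $\Q$-module, where $p\in\Q$ is a projection of trace $s$. The
vector $\xi$ corresponding to $p$ satisfies $\xi=\xi p$ and
$(x\xi,\xi)=\Tr((f-e_\Q)x)$ for $x\in\M$. This functional is
$\N$-central, so $\xi\xi^*=s1$. Hence $\xi$ has left support $1$ and
right support at most $p$, which is impossible in a finite factor.
Therefore $f=e_\Q$ and $\P\subset\Q$.
\end{proof}

\begin{theorem}\label{main}
For every finite lattice $\LL$ there is an irreducible inclusion of
$II_1$ factors $\N\subset\M$ of finite type with
$\II(\N,\M)\simeq\LL$. Moreover all the factors in $\II(\N,\M)$ can be
taken isomorphic to the free group factor $L(\mathbb F_\infty)$, with
$e_\P e_\Q=e_{\P\cap\Q}$ for any two of them.
\end{theorem}

The proof will be completed in Subsection \ref{proofs}.

\subsection{Subfactors from permutation groups}

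If a group $G$ acts on a set $X$, we denote by ${\rm Con}(G,X)$ the
lattice of $G$-invariant equivalence relations on $X$, ordered by
inclusion.

\begin{proposition}\label{reduction}
Let $G$ act transitively on a countable set $X$. There is an
irreducible inclusion of $II_1$ factors $\N\subset\M$ with
$\II(\N,\M)\simeq{\rm Con}(G,X)$ and
\[
\dim(\N'\cap\M_{2k-1})\leq |G\backslash X^{2k}|,\qquad k\geq 1 .
\]
It has the properties in the last sentence of Theorem \ref{main}.
\end{proposition}

\begin{proof}
Choose a countable subgroup of $G$ with the same orbits as $G$ on every
$X^k$. Map $\Gamma=\mathbb F_\infty$ onto it so that infinitely many
free generators go to the identity. Let $K$ be the kernel of this map,
let $\Gamma_0\supset K$ be the stabilizer of a point $o\in X$, and set
\[
\N\equiv L(\Gamma_0)\subset\M\equiv L(\Gamma).
\]
Each $g\neq 1$ has infinitely many conjugates under the generators
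lying in $K$, so $L(K)'\cap\M=\mathbb C$. In particular $\N\subset\M$
is an irreducible inclusion of factors.

Denote by $u_g$ the canonical unitaries. The projection
$p_{go}\equiv u_ge_\N u_g^*$ has range $\ell^2(g\Gamma_0)$, and these
projections generate a copy of $\ell^\infty(X)$ in $L(K)'\cap\M_1$. We
claim that
\begin{equation}\label{diag}
L(K)'\cap\M_1=\ell^\infty(X).
\end{equation}
Indeed, let $T\in L(K)'\cap\M_1$. As $e_\N\M_1e_\N=\N e_\N$, we have
$p_xTp_y=zp_y$ for some $z\in\M$. The range of $p_y$ contains a
separating vector for $\M$, so $z$ commutes with $L(K)$ and is a
scalar. It vanishes if $x\neq y$, and (\ref{diag}) follows.

Let $\P\in\II(\N,\M)$. By (\ref{diag}), $L^2(\P)=\ell^2(H)$ for a subset
$H$ of $\Gamma$. Then $H=\{g:u_g\in\P\}$ is a subgroup and $\P=L(H)$.
So $\II(\N,\M)$ is the lattice of the subgroups between $\Gamma_0$ and
$\Gamma$, which is isomorphic to
${\rm Con}(\Gamma,X)={\rm Con}(G,X)$. The relation
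$e_\P e_\Q=e_{\P\cap\Q}$ is now clear. Each $H$ is free, and has
infinite rank because it contains infinitely many of the generators.

Finally, the map
\[
u_{g_1}\otimes\dots\otimes u_{g_k}\mapsto
(g_1o,\ g_1g_2o,\ \dots,\ g_1\cdots g_{k-1}o;\ g_1\cdots g_k)
\]
identifies $L^2(\M)^{\otimes_\N k}$ with
$\ell^2(X^{k-1})\otimes\ell^2(\Gamma)$. Here $\Gamma_0$ acts diagonally
on the left, and on the last factor on the right. Write a bimodule
endomorphism $T$ as a matrix indexed by $X^{k-1}\times X^{k-1}$. Since
$K$ acts trivially on $X$, the entries belong to the algebra
(\ref{diag}). Thus $T$ is determined by a function on $X^{2k-1}$, and
this function is $\Gamma_0$-invariant. The bound follows from
(\ref{tower}).
\end{proof}

It remains to prove the following.

\begin{theorem}\label{group}
For every finite lattice $\LL$ there is a transitive oligomorphic
action of a group $G$ on a countable set $X$ with
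${\rm Con}(G,X)\simeq\LL$.
\end{theorem}

\section{Coloured graphs and their predimension}

Both theorems are trivial if $|\LL|=1$, so let $|\LL|=n+1$ with
$n\geq 1$. We fix the constants
\begin{equation}\label{const}
q\equiv 3n+2,\qquad \e_i\equiv q^{-i(i+1)/2}\quad (i\geq 0).
\end{equation}
Thus $\e_0=1$ and $\e_i=q^{i+1}\e_{i+1}$.

\subsection{A weighted Euler characteristic}

Graphs are simple and undirected, and they are finite until Subsection
\ref{limit}. A set of vertices is identified with the subgraph it
induces. A \emph{clique} is a set of pairwise adjacent vertices,
possibly empty. The \emph{link} of a clique $\s$ is the set of the
vertices outside $\s$ that are adjacent to all of $\s$. A vertex is
\emph{universal} if it is adjacent to all the others. A \emph{hole} is
an induced cycle of length at least $4$. A union $B\cup C$ is
\emph{free} if no edge joins $B\setminus C$ to $C\setminus B$.

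For a clique $\s$ of a graph $A$ let
\[
\chi_A(\s)\equiv-\sum_{\tau\supset\s}(-1)^{|\tau\setminus\s|},
\]
where $\tau$ runs over the cliques of $A$. This is the reduced Euler
characteristic of the link of $\s$. It equals $-1$ if $\s$ is a maximal
clique, and it vanishes if $\s$ misses a universal vertex. We define
the \emph{predimension} $\de$ and a companion function $\de^+$ by
\begin{gather*}
\de(A)\equiv\sum_{\s}\chi_A(\s)\,\e_{|\s|},\\
\de^+(A)\equiv\sum_{\s\ \text{not maximal}}\chi_A(\s)\,\e_{|\s|}
=\de(A)+\sum_{\mu\ \text{maximal}}\e_{|\mu|}.
\end{gather*}
If $A$ is itself a clique, then $\de(A)=-\e_{|A|}$ and $\de^+(A)=0$.

Exchanging the two summations gives
\begin{equation}\label{w}
\de(A)=\sum_{\tau}w_{|\tau|},\qquad
w_i\equiv-\sum_{j=0}^i\binom ij(-1)^{i-j}\e_j ,
\end{equation}
with $\tau$ running over the cliques of $A$. Hence
\begin{equation}\label{add}
\de(B\cup C)=\de(B)+\de(C)-\de(B\cap C)\quad
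\text{if the union is free.}
\end{equation}
If $W$ is the disjoint union of $\a$ and $Z$, and all vertices of $\a$
are universal in $W$, then
\begin{equation}\label{join}
\de^+(W)=\sum_{\s\ \text{not maximal in}\ Z}\chi_Z(\s)\,\e_{|\a|+|\s|}.
\end{equation}

\begin{lemma}\label{chordal}
In the situation of (\ref{join}), suppose that $Z$ is non-empty,
connected and without holes. Then $\de^+(W)\leq|Z|\,\e_{|\a|+1}$.
\end{lemma}

\begin{proof}
This is clear if $|Z|=1$. Otherwise, by Dirac's theorem \cite{D}, a
graph without holes has a vertex whose neighbours form a clique. Let
$u$ be such a vertex of $Z$. Then $Z\setminus\{u\}$ is connected, and
the neighbours of $u$ in $W$ form a clique of size $i\geq|\a|+1$. By
(\ref{add}), adding $u$ to $W\setminus\{u\}$ increases $\de$ by
$\e_i-\e_{i+1}$. It creates one new maximal clique, of size $i+1$. So
$\de^+$ increases by at most $\e_i$, and we conclude by induction.
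\end{proof}

The following lemma is the reason for the choice (\ref{const}).

\begin{lemma}\label{cone}
Let $Y$ be a graph that is not a clique, and let $v$ be a further
vertex adjacent to all of $Y$. Suppose that $\de^+(W)\geq 0$ for every
$W\subset Y\cup\{v\}$ containing $v$ and all the universal vertices of
$Y$. Then
\[
\de^+(Y\cup\{v\})\leq\de(Y).
\]
\end{lemma}

\begin{proof}
In this proof $\s$ and $\tau$ run over the non-maximal cliques of $Y$,
and $\mu$ over the maximal ones. By (\ref{join}) we have to show that
\begin{equation}\label{goal}
\sum_\s\chi_Y(\s)(\e_{|\s|}-\e_{|\s|+1})\geq\sum_\mu\e_{|\mu|}.
\end{equation}
Let $b(\tau)\geq 1$ be the number of connected components of the link of
$\tau$ in $Y$. For each component $Z$, the set
$W_Z\equiv\tau\cup\{v\}\cup Z$ contains all the universal vertices of
$Y$, because the link is connected if $\tau$ misses one of them. So
$\de^+(W_Z)\geq 0$. Since
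$\chi_Y(\tau)=b(\tau)-1+\sum_Z\chi_Z(\emptyset)$, formula (\ref{join})
gives
\begin{align*}
g(\tau)\equiv\sum_{\s\supset\tau}\chi_Y(\s)\,\e_{|\s|+1}
&=(b(\tau)-1)\e_{|\tau|+1}+\sum_Z\de^+(W_Z)\\
&\geq(b(\tau)-1)\e_{|\tau|+1}.
\end{align*}
Set $m_0\equiv q-1$ and $m_k\equiv q(q-1)^k$ for $k\geq 1$. Then
$m_k\geq 2$ and
\[
\sum_{k=0}^i\binom ik m_k\,\e_{i+1}=(q^{i+1}-1)\e_{i+1}=\e_i-\e_{i+1}.
\]
Hence the left hand side of (\ref{goal}) is equal to
\begin{equation}\label{lower}
\sum_\tau m_{|\tau|}\,g(\tau)\geq
2\sum_\tau(b(\tau)-1)\e_{|\tau|+1}\geq
\sum_{\tau:\ b(\tau)\geq 2}b(\tau)\,\e_{|\tau|+1}.
\end{equation}

Now $Y$ has at least two maximal cliques. Given $\mu$, choose a maximal
clique $\mu'\neq\mu$ such that $\tau\equiv\mu\cap\mu'$ is as large as
possible. Then $\mu\setminus\tau$ is a component of the link of $\tau$:
an edge of the link leaving it would lie, together with $\tau$, in a
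maximal clique other than $\mu$ meeting $\mu$ in a larger set. The link
also contains $\mu'\setminus\tau$, so $b(\tau)\geq 2$. The clique $\tau$
and the component determine $\mu$, and $\e_{|\mu|}\leq\e_{|\tau|+1}$.
Thus the last sum in (\ref{lower}) is at least $\sum_\mu\e_{|\mu|}$.
\end{proof}

\subsection{Convex sets and closed sets}

We now bring in the lattice. Let $S$ be $\LL$ with its greatest element
removed. We call the $n$ elements of $S$ \emph{colours}, and the sets
\[
F_a\equiv\{s\in S: s\geq a\},\qquad a\in\LL,
\]
\emph{flats}. Both $\emptyset$ and $S$ are flats,
$F_a\cap F_b=F_{a\vee b}$, and
\begin{equation}\label{order}
a\leq b\iff F_a\supset F_b .
\end{equation}

From now on each vertex has a colour, adjacent vertices have different
colours, and isomorphisms preserve colours. So cliques have at most $n$
vertices and $\de$ takes values in $\e_n\mathbb Z$. A \emph{cell} is a
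clique whose set of colours is a flat, and a \emph{chamber} is a clique
with $n$ vertices. We consider graphs $D$ with the following
properties.
\begin{itemize}
\item[{\bf A.}] Every clique $\s$ is contained in exactly one cell
$\bar\s$ whose colours form the smallest flat containing the colours of
$\s$.
\item[{\bf B.}] There is no hole of length at most $n+3$.
\end{itemize}
By uniqueness, $\s\subset\tau$ implies $\bar\s\subset\bar\tau$.

A subset $A\subset D$ is \emph{convex} if it contains $\bar\s$ for each
clique $\s\subset A$, and contains each induced path that has both ends
in $A$ and at most $n$ inner vertices. Cells are convex, and so are
intersections of convex sets. A convex set $A$ inherits {\bf A} and
{\bf B}, and a subset of $A$ is convex in $A$ iff it is convex in $D$.

For $E$ disjoint from $A$, let $\partial_AE$ be the set of the vertices
of $A$ with a neighbour in $E$. If $E$ is connected, two non-adjacent
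vertices of $\partial_AE$ are joined by an induced path with inner
vertices in $E$. Therefore
\begin{equation}\label{boundary}
A\ \text{convex},\ E\ \text{connected},\ |E|\leq n\implies
\partial_AE\ \text{is a clique.}
\end{equation}

A convex set $A$ is \emph{closed} if $\de(B)>\de(A)$ for every convex
$B\supsetneq A$. We say that $D$ is \emph{admissible} if, besides
{\bf A} and {\bf B}, it satisfies:
\begin{itemize}
\item[{\bf C.}] Every cell is closed.
\item[{\bf D.}] $|B|\leq n\,2^{(\de(B)+1)/\e_n}$ for every convex set
$B$.
\end{itemize}
A chamber is an admissible graph, because its convex subsets are its
cells. Convex subsets of admissible graphs are admissible.

In the rest of this subsection $D$ is admissible. For $A\subset D$ we set
\[
\de^*(A)\equiv\de(A)+\sum_\mu(\e_{|\mu|}-\e_{|\bar\mu|})
=\de^+(A)-\sum_\mu\e_{|\bar\mu|},
\]
where $\mu$ runs over the maximal cliques of $A$. The terms
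$\e_{|\mu|}-\e_{|\bar\mu|}$ are non-negative, and vanish when $\mu$ is a
cell.

Let $E$ be disjoint from $A$ and put $Y=\partial_AE$. Then $A\cup E$ is
the free union of $A$ and $Y\cup E$, and each of its maximal cliques is
maximal in $A$ or in $Y\cup E$. So (\ref{add}) gives
\begin{equation}\label{step}
\de^*(A\cup E)-\de^*(A)\leq\de^+(Y\cup E)-\de(Y).
\end{equation}

\begin{lemma}\label{hull}
Every $A\subset D$ is contained in a convex set $H$ with
$\de(H)\leq\de^*(A)$. Moreover $\de^+(A)\geq 0$.
\end{lemma}

\begin{proof}
For a given $A$, the second assertion follows from the first. Indeed,
if $\mu$ is a maximal clique of $A$, then $\bar\mu\subset H$, and by
{\bf C}
\[
\de^+(A)\geq\de^*(A)+\e_{|\bar\mu|}\geq\de(H)-\de(\bar\mu)\geq 0 .
\]
We prove the first assertion for the sets with at least $k$ universal
vertices, by downward induction on $k$. There are none if $k>n$. If $A$
is convex, take $H=A$. Otherwise we shall find $A'\supsetneq A$ with
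$\de^*(A')\leq\de^*(A)$ in which the universal vertices of $A$ are still
universal. As $D$ is finite, this suffices.

Suppose first that some induced path with ends in $A$ and at most $n$
inner vertices is not contained in $A$. Let $a,v_1,\dots,v_m,a'$ be a
shortest one. Then $E\equiv\{v_1,\dots,v_m\}$ is disjoint from $A$. We
take $A'=A\cup E$ and put $Y=\partial_AE$. A vertex of $A$ adjacent to
both $a$ and $a'$ is adjacent to all of $E$, as otherwise it would form
a hole of length at most $m+3$ with a piece of the path. This applies
to the universal vertices of $A$, which thus remain universal and belong
to $Y$. By (\ref{step}) it remains to check that
$\de^+(Y\cup E)\leq\de(Y)$.

If $m=1$, this is Lemma \ref{cone}. Its hypothesis holds by induction,
since the sets $W$ there have at least $k+1$ universal vertices.

Let $m\geq 2$. By the minimality of $m$, the sets
\[
\b\equiv\partial_A\{v_1,\dots,v_{m-1}\},\qquad
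\g\equiv\partial_A\{v_2,\dots,v_m\}
\]
are cliques, and $Y=\b\cup\g$. Put $\a=\b\cap\g$ and $j=|\a|$. We have
$a\in\b\setminus\a$ and $a'\in\g\setminus\a$, so the vertices of $\a$ are
universal in $Y\cup E$. The only neighbour in $E$ of a vertex of
$\b\setminus\a$ is $v_1$, and for a vertex of $\g\setminus\a$ it is
$v_m$. No edge joins these two sets, for it would close a hole of length
$m+2$. So by (\ref{add})
\[
\de(Y)=\e_j-\e_{|\b|}-\e_{|\g|}\geq(q-2)\e_{j+1}=3n\,\e_{j+1}.
\]
On the other hand $(Y\cup E)\setminus\a$ consists of two cliques joined
by a path and has at most $3n$ vertices. Hence
$\de^+(Y\cup E)\leq 3n\,\e_{j+1}$ by Lemma \ref{chordal}.

Suppose finally that there is no such path. As $A$ is not convex, one of
its maximal cliques $\mu$ is not a cell. Choose
$v\in\bar\mu\setminus\mu$, so that $v\notin A$, and take
$A'=A\cup\{v\}$. The set $\partial_A\{v\}$ is a clique containing $\mu$,
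thus it equals $\mu$. In passing from $A$ to $A'$, the predimension
increases by $\e_{|\mu|}-\e_{|\mu|+1}$, and the maximal clique $\mu$ is
replaced by $\mu\cup\{v\}$, which determines the same cell $\bar\mu$.
So $\de^*(A')=\de^*(A)$. The universal vertices of $A$ lie in $\mu$ and
remain universal.
\end{proof}

\begin{proposition}\label{submodular}
If $B$ and $C$ are convex, there is a convex set $H\supset B\cup C$ with
\[
\de(H)\leq\de(B)+\de(C)-\de(B\cap C).
\]
\end{proposition}

\begin{proof}
Put $A=B\cap C$. By Lemma \ref{hull} it suffices to show that
\begin{equation}\label{defect}
\de^*(B\cup C)-\de(B)-\de(C)+\de(A)\leq 0 .
\end{equation}
Call a clique of $B\cup C$ \emph{crossing} if it meets both
$B\setminus A$ and $C\setminus A$. A maximal clique that is not
crossing is a cell, by convexity. So, by (\ref{w}), only the crossing
cliques contribute to (\ref{defect}).

The crossing edges and their endpoints form a bipartite graph. Let $Z$
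be the vertex set of one of its components. We claim that $Z\cap B$ and
$Z\cap C$ are connected in $D$ and have at most $n$ vertices each. By
(\ref{boundary}), the neighbours in $C$ of a vertex of $B\setminus A$ are
pairwise adjacent. So $Z'\cap C$ is connected in $D$ whenever
$Z'\subset Z$ is connected by crossing edges. If $|Z\cap B|>n$, we can
choose such a $Z'$ with $n+1$ vertices in $B$ and at most $n$ in $C$: start
from one vertex in $B$ and repeatedly add a new one at distance two,
together with a common neighbour. Then $\partial_B(Z'\cap C)$ is a clique
with more than $n$ vertices, which is impossible. The claim follows by
symmetry.

By (\ref{boundary}) again, $\b\equiv\partial_B(Z\cap C)$ and
$\g\equiv\partial_C(Z\cap B)$ are cliques, and we have
$\b\setminus A=Z\cap B$, $\g\setminus A=Z\cap C$. A vertex of $\b\cap A$
is adjacent to $Z\cap B$, so it belongs to $\g$, and conversely. Thus
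$\b\cup\g$ is the disjoint union of $\a\equiv\b\cap\g$ and $Z$, and the
vertices of $\a$ are universal in it. As $Z$ is a union of two cliques,
a hole in $Z$ would have length $4$, so there is none by {\bf B}.

Each crossing clique meets exactly one component $Z$. Those meeting $Z$
are the cliques of $\b\cup\g$ contained in neither $\b$ nor $\g$. With
$j=|\a|$, their contribution to (\ref{defect}) is therefore at most
\[
\de^+(\b\cup\g)-\de(\b)-\de(\g)+\de(\a)
\leq(2n+2)\e_{j+1}-\e_j\leq 0,
\]
where we have used Lemma \ref{chordal}.
\end{proof}

\begin{corollary}\label{trace}
Let $A$ be closed in $D$. If $B$ is convex and $B\not\subset A$, then
$\de(B)>\de(B\cap A)$. A subset of $A$ is closed in $A$ iff it is closed
in $D$.
\end{corollary}

\begin{proof}
The proposition gives a convex $H\supsetneq A$ with
$\de(A)<\de(H)\leq\de(A)+\de(B)-\de(B\cap A)$. If $A_0$ is closed in $A$
and $B\supsetneq A_0$ is convex, then
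$\de(B)\geq\de(B\cap A)\geq\de(A_0)$ and one of the inequalities is
strict. The converse is clear.
\end{proof}

\subsection{Admissibility is preserved by amalgamation}

\begin{proposition}\label{amalgam}
Let $D=D_1\cup D_2$ be a free union of admissible graphs, and suppose
that $A=D_1\cap D_2$ is closed in both. Then $D$ is admissible, and $D_1$
and $D_2$ are closed in $D$.
\end{proposition}

\begin{proof}
Every clique lies in $D_1$ or in $D_2$. If it lies in both, then the
cells it determines in $D_1$ and in $D_2$ are contained in $A$, and
coincide. So {\bf A} holds.

Suppose that $D$ has a hole of length at most $n+3$. It must meet both
$D_1\setminus A$ and $D_2\setminus A$. A maximal segment of it in
$D_1\setminus A$ has at most $n$ vertices, and its two neighbours on the
hole are distinct non-adjacent vertices of $A$. This contradicts the
convexity of $A$ in $D_1$, so {\bf B} holds. Similarly, an induced path
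with ends in $D_1$ and at most $n$ inner vertices cannot have a segment
in $D_2\setminus A$. Thus $D_1$ is convex in $D$, and so is $D_2$.

Let $B$ be convex in $D$ and set $B_i=B\cap D_i$, a convex subset of
$D_i$. By (\ref{add}),
$\de(B)=\de(B_1)+\de(B_2)-\de(B_2\cap A)$. Corollary \ref{trace}, applied
in $D_2$, then gives
\begin{equation}\label{gain}
\de(B)\geq\de(B_1)+\e_n\quad\text{if }B\not\subset D_1,
\end{equation}
and likewise with the indices exchanged. It follows that each closed
subset of $D_1$ or $D_2$ is closed in $D$. This proves {\bf C} and the
last assertion. To check {\bf D} we may assume that $B$ is contained in
neither $D_i$. By (\ref{gain}) we then have
$|B_i|\leq\frac n2\,2^{(\de(B)+1)/\e_n}$ for $i=1,2$, and
$|B|\leq|B_1|+|B_2|$.
\end{proof}

\subsection{The limit graph and its chambers}\label{limit}

There are only countably many admissible graphs up to isomorphism. By
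repeated use of Proposition \ref{amalgam} we can build a sequence of
admissible graphs $\emptyset=D^0\subset D^1\subset\cdots$, each closed in
the next, with the following property: if $A$ is closed in some $D^i$
and in an admissible graph $B$, then some $D^{j+1}$ is the free union of
$D^j$ and a copy of $B$ over $A$. Let $\DD$ be the union of the $D^i$
and $G$ its group of automorphisms.

A finite subset of $\DD$ is convex iff it is convex in the $D^i$
containing it. We call it closed if $\de$ is strictly larger on every
finite convex set properly containing it. By Corollary \ref{trace} this
means that it is closed in one, hence in each, $D^i$ containing it.

\begin{lemma}\label{homog}
\begin{description}
\item[$(i)$] If $A$ is closed in $\DD$ and in an admissible graph $B$,
then $B$ has a closed copy in $\DD$ over $A$.
\item[$(ii)$] Every isomorphism between closed subsets of $\DD$ extends
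to an element of $G$.
\item[$(iii)$] Every finite $Y\subset\DD$ lies in a smallest closed set
$\cl(Y)$. This set minimizes $\de$ among the finite convex sets containing
$Y$, and its size is bounded in terms of $|Y|$ and $n$.
\end{description}
\end{lemma}

\begin{proof}
$(i)$ holds by construction. By $(i)$, an isomorphism between closed sets
extends to one whose domain, or whose range, is any sufficiently large
$D^i$. Doing this alternately gives $(ii)$.

On convex sets $\de$ takes values in $\e_n\mathbb Z$, and these are at
least $\de(\emptyset)=-1$ by {\bf C}. So the minimum in $(iii)$ is
attained. By Lemma \ref{hull} it is at most $\de^+(Y)$, which is bounded
in terms of $|Y|$. By {\bf D}, the minimizing sets have bounded size. A
largest one is closed, and by Corollary \ref{trace} it is contained in
every closed set containing $Y$.
\end{proof}

Let $X$ be the set of chambers of $\DD$. It is countable and non-empty.

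\begin{corollary}\label{olig}
The action of $G$ on $X$ is transitive and oligomorphic.
\end{corollary}

\begin{proof}
Chambers are closed and mutually isomorphic, so $G$ is transitive by
Lemma \ref{homog} $(ii)$. For the same reason, the orbit of
$(x_1,\dots,x_k)$ is determined by the isomorphism class of
$\cl(x_1\cup\dots\cup x_k)$ with the $x_i$ marked. By Lemma \ref{homog}
$(iii)$ there are finitely many such classes.
\end{proof}

For a flat $F$, let $\theta_F\in{\rm Con}(G,X)$ be the relation of having
the same vertex of colour $s$ for every $s\in F$.

\begin{proposition}\label{congruences}
Every $G$-invariant equivalence relation on $X$ is of the form
$\theta_F$. Moreover $\theta_F\subset\theta_{F'}$ iff $F\supset F'$.
\end{proposition}

\begin{proof}
Say that two chambers $x,z$ form a \emph{free pair of type} $F$ if the
union $x\cup z$ is free and closed, and the cell $x\cap z$ has colours
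$F$. By Proposition \ref{amalgam} and Lemma \ref{homog}, such pairs exist
for each flat $F$ and form a single $G$-orbit. They belong to
$\theta_{F'}$ iff $F\supset F'$, which proves the second assertion.

Let $\sim$ be an invariant equivalence relation. The function
$d(x,y)\equiv\de(\cl(x\cup y))$ takes finitely many values by Corollary
\ref{olig}. Choose $x\sim y$ for which $d_0\equiv d(x,y)$ is maximal.

We first find an equivalent free pair. Let $A_1=\cl(x\cup y)$. By
Proposition \ref{amalgam} and Lemma \ref{homog} there is a $g\in G$ fixing
$y$ such that, with $A_2=gA_1$, the union $A_1\cup A_2$ is free and closed
and $A_1\cap A_2=y$. Put $z=gx$, so that $z\sim y\sim x$. The set
$B=\cl(x\cup z)$ is contained in $A_1\cup A_2$. With $B_i=B\cap A_i$ we have
\[
d(x,z)=\de(B_1)+\de(B_2)-\de(B\cap y).
\]
Proposition \ref{submodular} for $B_2$ and $y$ gives
$\de(B_2)-\de(B\cap y)\geq d(z,y)-\de(y)$. Now $d(z,y)=d_0$ and
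$\de(y)=\de(x)$, so
\[
d_0\geq d(x,z)\geq d_0+\de(B_1)-\de(x).
\]
As $x$ is closed, this forces $B_1=x$ and $d(x,z)=d_0$. By symmetry
$B_2=z$. Thus $(x,z)$ is a free pair, say of type $F$. Consequently all
free pairs of type $F$ are equivalent, and
\[
d_0=\e_{|F|}-2\e_n .
\]

We show that $\sim$ is $\theta_F$. Let $x',y'$ be any two chambers, let
$\tau\subset x'$ be the cell with colours $F$, and put $A=\cl(x'\cup y')$.
Choose a chamber $z'$ such that $A\cup z'$ is free and closed, with
$A\cap z'=\tau$. This set is also the free union of $A$ and $x'\cup z'$
over $x'$, so $x'\cup z'$ is closed by Proposition \ref{amalgam}. Hence
$(x',z')$ is a free pair of type $F$ and $x'\sim z'$.

If $\tau\subset y'$, the same argument gives $y'\sim z'$, thus
$x'\sim y'$. If $\tau\not\subset y'$, let $C=\cl(y'\cup z')$, a subset of
$A\cup z'$. The convex set $C\cap A$ contains $y'\cup\tau$, which is
strictly larger than $y'$. So
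\[
d(y',z')=\de(C\cap A)+\de(z')-\de(\tau)>\e_{|F|}-2\e_n=d_0 .
\]
Hence $y'\not\sim z'$, and therefore $x'\not\sim y'$.
\end{proof}

\subsubsection{Proof of Theorems \ref{main} and \ref{group}}\label{proofs}

By Proposition \ref{congruences} and (\ref{order}), the map
$a\mapsto\theta_{F_a}$ is an order isomorphism, hence a lattice
isomorphism, of $\LL$ onto ${\rm Con}(G,X)$. With Corollary \ref{olig}
this proves Theorem \ref{group}. Theorem \ref{main} follows by
Proposition \ref{reduction}.\qed

\bigskip

\noindent{\bf Remark.} The index in our examples is infinite at every
step. Indeed, if $a<b$, repeated amalgamation over a cell with colours
$F_b$ shows that each $\theta_{F_b}$-class contains infinitely many
$\theta_{F_a}$-classes. For the lattice of \cite{O}, no choice of $X$ in
Theorem \ref{group} can be finite, so a realization with finite index
cannot come from Proposition \ref{reduction}. We do not know whether
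Theorem \ref{main} holds with finite index, or with hyperfinite factors.

\begin{thebibliography}{99}

\bibitem{A} M. Aschbacher, {\it On intervals in subgroup lattices of
finite groups}, J. Amer. Math. Soc. {\bf 21} (2008), 809--830.

\bibitem{BDLR} K.C. Bakshi, S. Das, Z. Liu, Y. Ren, {\it An angle between
intermediate subfactors and its rigidity}, arXiv:1710.00285.

\bibitem{B} S. Braunfeld, {\it $\Lambda$-ultrametric spaces and lattices
of equivalence relations}, arXiv:1811.11120.

\bibitem{Bu} M. Burns, {\it Subfactors, planar algebras and rotations},
Ph.D. thesis, University of California, Berkeley, 2003.

\bibitem{Ca} P.J. Cameron, {\it Oligomorphic Permutation Groups},
Cambridge University Press, 1990.

\bibitem{C} E. Christensen, {\it Subalgebras of a finite algebra}, Math.
Ann. {\bf 243} (1979), 17--29.

\bibitem{D} G.A. Dirac, {\it On rigid circuit graphs}, Abh. Math. Sem.
Univ. Hamburg {\bf 25} (1961), 71--76.

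\bibitem{EN} M. Enock, R. Nest, {\it Irreducible inclusions of factors,
multiplicative unitaries, and Kac algebras}, J. Funct. Anal. {\bf 137}
(1996), 466--543.

\bibitem{E} D.M. Evans, {\it $\aleph_0$-categorical structures with a
predimension}, Ann. Pure Appl. Logic {\bf 116} (2002), 157--186.

\bibitem{H} E. Hrushovski, {\it A stable $\aleph_0$-categorical
pseudoplane}, unpublished notes, 1988.

\bibitem{HMS} X. Hu, M. Ma, R. Shi, {\it Intermediate subfactor lattices
for permutation crossed products}, arXiv:2612.15194.

\bibitem{JS} T. Januszkiewicz, J. \'Swi\k{a}tkowski, {\it Simplicial
nonpositive curvature}, Publ. Math. IH\'ES {\bf 104} (2006), 1--85.

\bibitem{L} R. Longo, {\it Conformal subnets and intermediate subfactors},
Commun. Math. Phys. {\bf 237} (2003), 7--30.

\bibitem{O} OpenAI, {\it A negative solution to the finite lattice
representation problem}, preprint, September 2026,
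{\tt github.com/openai/math}.

\bibitem{PP} P.P. P\'alfy, P. Pudl\'ak, {\it Congruence lattices of finite
algebras and intervals in subgroup lattices of finite groups}, Algebra
Universalis {\bf 11} (1980), 22--27.

\bibitem{P} D. Penneys, {\it A planar calculus for infinite index
subfactors}, Commun. Math. Phys. {\bf 319} (2013), 595--648.

\bibitem{TW} T. Teruya, Y. Watatani, {\it Lattices of intermediate
subfactors for type III factors}, Arch. Math. {\bf 68} (1997), 454--463.

\bibitem{T} J. T\r{u}ma, {\it Intervals in subgroup lattices of infinite
groups}, J. Algebra {\bf 125} (1989), 367--399.

\bibitem{W} Y. Watatani, {\it Lattices of intermediate subfactors},
J. Funct. Anal. {\bf 140} (1996), 312--334.

\bibitem{X} F. Xu, {\it On representing some lattices as lattices of
intermediate subfactors of finite index}, arXiv:math/0703248.

\end{thebibliography}

\end{document}
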